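\documentclass{amsart}
\usepackage{fullpage,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\def\BQ{\mathbb Q}
\def\BC{\mathbb C}
\def\BZ{\mathbb Z}
\def\l{\lambda}
\def\w{\omega}
\def\ot{\otimes}
\def\fg{\mathfrak g}
\def\fG{\mathfrak G}
\def\fh{\mathfrak h}
\def\fl{\mathfrak l}
\def\fn{\mathfrak n}
\def\fu{\mathfrak u}
\def\fsl{\mathfrak{sl}}
\def\IM{\mathrm{IM}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Permanents and the weight systems of semisimple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis and Loebl wrote the weight system of the colored Jones function as
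the permanent of a matrix of $3\times3$ blocks, one block for each pair of
chords. We give a formula of this kind for every semisimple Lie algebra $\fg$
and every highest weight. The blocks have size $a\times(a+1)$ with
$a=O(\dim\fg)$, which is optimal up to a constant factor. For the colored Jones
function we obtain $2\times2$ blocks, which is optimal. Among directed formulas
valid on any number of strands, the extra column can be removed along a ray of
weights exactly when the ray is cominuscule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History}

A semisimple Lie algebra $\fg$ defines a $0$-framed weight system $W_\fg$,
whose value on a chord diagram is a polynomial in a highest weight $\l$. For
$\fg=\fsl_2$ it is the weight system $W_J$ of the colored Jones function. In
their proof of the Melvin--Morton--Rozansky conjecture, Bar-Natan and
Garoufalidis expressed the top degree part of $W_\fg$ through permanents of
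intersection matrices, \cite{BG}. Garoufalidis and Loebl then showed that all of
$W_J$, on a diagram with $n$ chords, is the permanent of a block matrix of size
$3n$, \cite[Theorem 1]{GL1}.

Later work gave noncommutative formulas for the colored Jones function itself,
\cite{GL2,HL}. Chmutov and Lando proved that $W_J$ depends only on the
intersection graph, \cite{CL}, and its values on complete and complete bipartite
graphs are now known, \cite{Bi,Za,ZK}. In higher rank there are recursions for
the classical series, \cite{Ya,KY}; see \cite{KL} for a survey. As far as we
know, the size $3n$ has not been lowered, and no permanent formula for the whole
of $W_\fg$ has been given in higher rank.

In this paper we find such a formula for every $\fg$, and we determine how large
its blocks must be.

\subsection{Statement of the results}

Let $D$ be a diagram with $n$ chords on an oriented line. Chord $i$ has endpoints
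$l_i<r_i$, and $l_1<\dots<l_n$. An ordered pair of chords is in one of seven
relative positions: equal, or crossing, nested or disjoint in either order.

\begin{definition}
A {\em block system} of size $a\times b$, where $a\le b$, assigns an $a\times b$
matrix to each of the seven positions. It defines an $an\times bn$ matrix $M(D)$,
whose block $(i,j)$ is the matrix assigned to the position of chords $i,j$.
\end{definition}

As usual, the permanent of a rectangular matrix $M$ is
$\sum_\sigma\prod_iM_{i\sigma(i)}$, summed over the injections $\sigma$ from rows
to columns. A square block system is {\em standard} if it has the shape found in
\cite{GL1}:
$$
M(D)_{ij}=\begin{cases}
A_0 & \text{if } i=j,\\
A_{\sgn(i-j)} & \text{if $i$ and $j$ cross},\\
A_++A_- & \text{if $i$ is nested inside $j$},\\
0&\text{otherwise.}
\end{cases}
$$
We normalize $W_J$ as in \cite{GL1}; the definitions are recalled in Section
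\ref{sec.review}.

\begin{theorem}\label{thm.1}
{\rm(a)} We have $W_J(D)=\Per M(D)$ for the standard system
$$
A_0=\begin{bmatrix}\l+2&0\\ \l&0\end{bmatrix},\qquad
A_+=\begin{bmatrix}1&1\\0&0\end{bmatrix},\qquad
A_-=\begin{bmatrix}0&0\\-1&-1\end{bmatrix}.
$$
{\rm(b)} Suppose that for every $D$ with $n$ chords, $W_J(D)|_{\l=-1}$ is the
permanent of some complex matrix with at most $s(n)$ rows, $O(n)$ columns and
entries $O(1)$. Then $\limsup s(n)/n\ge2$. In particular, no block system over
$\BC[\l]$ with one row computes $W_J$.
\end{theorem}

The matrices $A_\pm$ are the upper left corners of those of \cite{GL1}. Our main
result treats all semisimple Lie algebras.

\begin{theorem}\label{thm.2}
There is an absolute constant $C$ with the following property. For every
semisimple $\fg$ there is a block system of size $a\times(a+1)$, with
$a\le C\dim\fg$ and with entries rational polynomials of degree at most $1$ in
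$\l$, such that for all $D$
$$
W_\fg(D)=\Per M(D).
$$
\end{theorem}

\begin{theorem}\label{thm.3}
If a block system of size $a\times b$, over any field containing $\BQ[\l]$,
computes $W_\fg$, then $a\ge\frac1{12}\dim\fg$.
\end{theorem}

Adding a row of ones to each block in Theorem \ref{thm.2} gives a square system
with permanent $n!\,W_\fg(D)$. Is the extra column, or the factor $n!$, needed?
We answer this in the class of formulas to which ours belong.

A {\em string diagram} is a chord diagram whose line has been cut into finitely
many {\em strands}. The function $W_\fg$ extends to string diagrams by taking the
highest weight matrix coefficient on each strand. Write $s\prec s'$ if $s<s'$ and
the two points lie on the same strand. A {\em directed system} consists of five
matrices $B,B_{ll},B_{lr},B_{rl},B_{rr}$ of the same size, and defines
\begin{equation}\label{eq.directed}
M(D)_{ij}=\delta_{ij}B+\sum_{\epsilon,\eta\in\{l,r\}}
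[\eta_j\prec\epsilon_i]\,B_{\epsilon\eta},
\end{equation}
where the bracket is $1$ if the condition holds and $0$ otherwise. On one strand,
a directed system is a block system, and every standard system is directed. The
system of Theorem \ref{thm.2} is directed, and it computes $W_\fg$ on all string
diagrams.

For a dominant integral weight $\w$, let $\fn_\w$ be the sum of the root spaces
$\fg_\alpha$ with $\langle\w,\alpha\rangle>0$.

\begin{theorem}\label{thm.4}
There is a square directed system over $\BC[t]$ that computes $W_\fg|_{\l=t\w}$
on all string diagrams if and only if $\fn_\w$ is abelian. In that case
$W_\fg|_{\l=t\w}$ is computed on chord diagrams by a standard system, with
entries of degree at most $1$ in $t$.
\end{theorem}

For simple $\fg$, the condition says that $\w$ is a multiple of a cominuscule
fundamental weight. For $\fsl_N$ these weights are the rectangular Young
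diagrams. Taking $\w$ regular, we see that $\fsl_2$ is the only simple Lie
algebra with a square directed formula for all weights and all string diagrams.
The proof of necessity uses both directedness and several strands. We do not know
whether some square block system computes $W_{\fsl_3}$ on chord diagrams alone.

Theorem \ref{thm.1} also replaces the signed count of \cite[Theorem 2]{GL1} by a
count in which all terms have the same sign when $-2<\l<0$.

\begin{corollary}\label{cor.1}
We have
$$
(-1)^nW_J(D)=\sum_f 2^{\,n-l(f)-r(f)}(\l+2)^{l(f)}(-\l)^{r(f)}.
$$
Here $f$ sends each endpoint $s$ to a chord $j$ with $l_j\le s\le r_j$, so that
each chord receives exactly two endpoints, not both its own. The numbers $l(f)$
and $r(f)$ count the left and right endpoints that are sent to their own chord.
\end{corollary}

\begin{corollary}\label{cor.2}
If $-2<\l<0$, then $(-1)^nW_J(D)\ge0$, with equality if and only if some chord of
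$D$ crosses no other chord.
\end{corollary}

In view of \cite{CL}, one might hope to do without the block for nested chords.
This is impossible at any size.

\begin{corollary}\label{cor.3}
No block system that vanishes on all pairs of distinct noncrossing chords computes
$W_J$.
\end{corollary}

\subsection{Plan of the proof}

In Section \ref{sec.review} we let $\fg$ act by differential operators, so that
each chord contributes one fixed polynomial. In Section \ref{sec.per} we convert
this polynomial to a block system, which proves all the existence statements.
Section \ref{sec.size} proves the lower bounds, and Section \ref{sec.column}
completes Theorem \ref{thm.4} by a divisibility argument. The corollaries and an
example occupy the last two sections.

\tableofcontents

\section{A review of the $W_\fg$ weight system}\label{sec.review}

\subsection{The definition}

Take $\fg$ split over $\BQ$, with Cartan subalgebra $\fh$, positive roots
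$\Delta_+$ and half sum $\rho$. Fix a rational invariant form
$\langle\,,\rangle$ that is positive definite on $\fh$, and use it to identify
$\fh^*$ with $\fh$. Choose root vectors $e_\alpha,f_\alpha$ with
$\langle e_\alpha,f_\alpha\rangle=1$. For dual bases $Z_i,Z^i$ of $\fg$, put
$$
\Omega=\sum_iZ_i\ot Z^i,\qquad c=\langle\l,\l+2\rho\rangle .
$$
The highest weight matrix coefficient $\phi_\l$ is the functional on $U(\fg)$
determined by
\begin{equation}\label{eq.phi}
\phi_\l(1)=1,\qquad \phi_\l(ue_\alpha)=\phi_\l(f_\alpha u)=0,\qquad
\phi_\l(uh)=\l(h)\phi_\l(u)\quad(h\in\fh).
\end{equation}
To compute $W_\fg(D)$, place $\Omega-c$ on each chord, multiply along each
strand, apply $\phi_\l$ to each strand, and multiply the results. On one strand
this is the usual $0$-framed weight system, equal to $1$ on the empty diagram.
For $\fsl_2$ with the trace form we have $c=\l(\l+2)/2$, and we recover the $W_J$
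of \cite[Section 2]{GL1}.

\subsection{Symbols}

We work with commuting variables of two kinds, {\em row} and {\em column}
variables, and a bilinear pairing $(u,v)$ between the two kinds. Define a
functional $E$ on polynomials as follows. For linear forms $u_i$ in the row
variables and $v_j$ in the column variables,
$E[u_1\cdots u_av_1\cdots v_b]$ is $\Per((u_i,v_j))$ if $a=b$, and $0$ otherwise.
Consequently
\begin{equation}\label{eq.rect}
E\Big[\prod_{i=1}^au_i\prod_{j=1}^b(1+v_j)\Big]=\Per((u_i,v_j))\qquad(a\le b).
\end{equation}
If the variables split into mutually orthogonal groups, then $E$ may be applied
to one group at a time.

A polynomial $Q(x,p)$ in variables $x^k,p^k$ is the {\em symbol} of the operator
$\hat Q$ obtained by replacing $x^\mu p^\nu$ with $x^\mu\partial^\nu$. Take row
variables $x_s^k$ and column variables $p_s^k$ for each point $s$, with
$$
(x^k_{s'},p^{k'}_s)=\delta_{kk'}[s\prec s'].
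$$
For points $1\prec\dots\prec m$, the Leibniz rule gives Wick's formula
$(\hat Q_1\cdots\hat Q_m1)(0)=E[\prod_sQ_s(x_s,p_s)]$. Given a polynomial
$P(x,p,x',p')$ and a string diagram $D$, put
$$
\langle P\rangle_D=E\Big[\prod_iP(x_{l_i},p_{l_i},x_{r_i},p_{r_i})\Big].
$$
Suppose that $\fg$ acts on polynomials by operators with symbols $Q_Z$, and that
$(u1)(0)=\phi_\l(u)$ for $u\in U(\fg)$. Then
\begin{equation}\label{eq.symbol}
W_\fg(D)=\langle P\rangle_D,\qquad
P=\sum_iQ_{Z_i}(x,p)\,Q_{Z^i}(x',p')-c .
\end{equation}
We use two instances of the classical action on the open cell of a flag variety.

For the first, embed $\fg$ in an algebra $\fG=\bigoplus\mathfrak{gl}(V_s)$ of
block diagonal matrices. Here $V_s$ is the vector representation of a classical
simple factor, or the adjoint representation of an exceptional one. Thus
$\dim\fG\le248\dim\fg$. All matrices in this construction are block diagonal.
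Use bases of weight vectors, and choose $\theta=\mathrm{diag}(\theta_i)\in\fh$
that is positive on $\Delta_+$ and separates distinct weights. The sign of
$\ad\theta$ splits $\fG$ as $\fu^-\oplus\fl\oplus\fu$. Write $Y_-$ and $Y_+$ for
the components of $Y$ in $\fu^-$ and $\fu$.

Define $\Lambda\in\fh$ by $\tr(\Lambda h)=\l(h)$ for $h\in\fh$. Let $x\in\fu$ and
$p\in\fu^-$ be generic matrices, with $p_{ji}$ the symbol of
$\partial/\partial x_{ij}$. Give $x_{ij},x'_{ij}$ the {\em height}
$d_{ij}=\theta_i-\theta_j>0$, and give $p_{ji},p'_{ji}$ the height $-d_{ij}$. Put
\begin{equation}\label{eq.L}
g=1+x,\qquad L=g^{-1}\big(\Lambda+(gp)_-\big)g .
\end{equation}

\begin{lemma}\label{lem.general}
Equation \eqref{eq.symbol} holds with $Q_Z=\tr(ZL)$. Every monomial of $P$ has
height $0$, and has degree at most $1$ in $p$ and at most $1$ in $p'$.
\end{lemma}

\begin{proof}
Since $\fl$ commutes with $\fh$, the map $Y\mapsto\tr(\Lambda Y)$ is a character
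of $\fu^-\oplus\fl$. Consider the germs of functions $f$ at the identity matrix
with $f(e^Yg)=e^{\tr(\Lambda Y)}f(g)$ for small $Y\in\fu^-\oplus\fl$. Restriction
to $g=1+x$ identifies them with the germs of functions of $x$, and $\fG$ acts on
them by right translation. We have $ge^{\epsilon Z}=e^{\epsilon Y}g$ with
$Y=gZg^{-1}$. Hence $Z$ has symbol
$$
\tr(\Lambda Y)+\tr(Y_+gp)=\tr\big(Y(\Lambda+(gp)_-)\big)=\tr(ZL).
$$
Now $Z1=\tr(\Lambda Z)$ for $Z\in\fl\oplus\fu$, and $(Zf)(0)=0$ for $Z\in\fu^-$.
So $u\mapsto(u1)(0)$ satisfies \eqref{eq.phi}.

Conjugating $x$ and $p$ by $e^{s\theta}$ conjugates $L$, and $\Omega$ is
invariant. This gives the claim on heights. The claim on degrees is visible in
\eqref{eq.L}.
\end{proof}

\begin{lemma}\label{lem.abelian}
Suppose that $\fn=\fn_\w$ is abelian, and let $\l=t\w$. Let $x,x'$ range over
$\fn$ and $p,p'$ over the opposite algebra $\fn^-\cong\fn^*$, and put $\xi=x'-x$.
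Then $W_\fg(D)=\langle P\rangle_D$ with
$$
P=-2\langle\l,\rho\rangle+\langle\l,[\xi,p-p']\rangle
+\tfrac12\langle[\xi,[\xi,p]],p'\rangle .
$$
\end{lemma}

\begin{proof}
Write $\fg=\fn^-\oplus\fg_0\oplus\fn$, where $\fg_0$ is the centralizer of $\w$.
Since $\fn$ and $\fn^-$ are abelian, $[\fn,\fn^-]$ is orthogonal to both, so it
lies in $\fg_0$. Repeat the preceding construction in $\fg$, with the character
$\langle\l,\cdot\rangle$ of $\fn^-\oplus\fg_0$ and with $g=e^x$. As
$e^{\epsilon Y}e^x=e^{x+\epsilon Y}$ for $Y\in\fn$, we get
$Q_Z=\langle\l+p,e^{\ad x}Z\rangle$. Thus $Z1=\langle\l,Z\rangle$ for
$Z\in\fg_0\oplus\fn$, and $(Zf)(0)=\langle\l,Z\rangle f(0)$ for
$Z\in\fn^-\oplus\fg_0$. This gives \eqref{eq.phi}. By \eqref{eq.symbol},
$P=\langle e^{\ad\xi}(\l+p),\l+p'\rangle-c$, which expands to the stated formula.
\end{proof}

For two chords $i,j$ of a diagram on one strand, and $\xi_j=x_{r_j}-x_{l_j}$, we
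have
\begin{equation}\label{eq.xi}
(\xi^k_j,p^k_{l_i})=[l_j\le l_i<r_j],\qquad
(\xi^k_j,p^k_{r_i})=[l_j<r_i<r_j].
\end{equation}

\subsection{The leading term}

Put $q_\alpha=\langle\l,\alpha\rangle$. Let $\IM(D)_{ij}$ be $\sgn(i-j)$ if
chords $i$ and $j$ cross, and $0$ otherwise. Part (b) of the next lemma is the
result of \cite{BG} mentioned in the introduction. We include a proof.

\begin{lemma}\label{lem.top}
{\rm(a)} Suppose that each $\alpha\in\Delta_+$ occurs $\mu_\alpha$ times among
$\gamma_1,\dots,\gamma_m$. Then
$\phi_\l(e_{\gamma_1}\cdots e_{\gamma_m}f_{\gamma_1}\cdots f_{\gamma_m})$ equals
$\prod_\alpha\mu_\alpha!\,q_\alpha^{\mu_\alpha}$ plus terms of degree less than
$m$ in $\l$.

{\rm(b)} For a chord diagram $D$, the polynomial $W_\fg(D)$ has degree at most
$n$, and its part of degree $n$ is
$$
W^{\mathrm{top}}(D)=\sum_{\sigma,\kappa}\prod_{i=1}^n
q_{\kappa(i)}\IM(D)_{i\sigma(i)} .
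$$
Here $\sigma$ is a permutation of the chords, and $\kappa$ is a coloring of the
chords by $\Delta_+$ that is constant on the cycles of $\sigma$.
\end{lemma}

\begin{proof}
Work at the weight $s^2\l$, and put $\tilde Z=(Z-s^2\langle\l,Z\rangle)/s$. Then
$$
[\tilde Z,\tilde Z']=\langle\l,[Z,Z']\rangle+s^{-1}\widetilde{[Z,Z']}.
$$
Moreover, $\phi_{s^2\l}$ kills the words that end in $\tilde e_\alpha$ or
$\tilde h$, or begin with $\tilde f_\alpha$. These rules evaluate every word as a
polynomial in $1/s$. At $1/s=0$ they are the rules obeyed by
$\tilde e_\alpha=q_\alpha\partial/\partial x^\alpha$, $\tilde f_\alpha=x^\alpha$
and $\tilde h=0$. This proves (a).

The Casimir element acts by $c$, so on each chord we may replace $\Omega-c$ by
$$
-\tfrac12s^2\sum_i(\tilde Z_i\ot1-1\ot\tilde Z_i)(\tilde Z^i\ot1-1\ot\tilde Z^i).
$$
As $s\to\infty$, it follows that $s^{-2n}W_\fg(D)$ tends to $\langle P\rangle_D$
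for $P=\sum_\alpha q_\alpha\big(\xi^\alpha(p^\alpha-p'^\alpha)-1\big)$. By
\eqref{eq.xi}, $\xi^\alpha_j$ pairs with $p^\alpha_{l_i}-p^\alpha_{r_i}$ to give
$\IM(D)_{ij}+\delta_{ij}$. The term $-1$ cancels $\delta_{ij}$, and (b) follows.
\end{proof}

\section{Converting symbols to permanents}\label{sec.per}

\subsection{Presentations}

An {\em auxiliary pair} consists of a row variable $z$ and a column variable
$\bar z$, with $(z,\bar z)=1$, orthogonal to all other variables. A {\em row
form} is a linear form in row variables. A {\em column form} is a linear form in
column variables plus a constant; in particular $1$ is a column form. The {\em
excess} of a product of $a$ row forms and $b$ column forms is $b-a$.

\begin{definition}
A {\em presentation} of size $a\times b$ of a polynomial $F$ is an identity
$$
F=E'[u_1\cdots u_a\,v_1\cdots v_b],
$$
where the $u_i$ are row forms, the $v_j$ are column forms, and $E'$ denotes $E$
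applied to auxiliary pairs that do not occur in $F$.
\end{definition}

Presentations can be multiplied, using disjoint sets of auxiliary pairs. One may
also apply $E$ to further auxiliary pairs without changing the size. We call a
polynomial {\em balanced} if each of its monomials has equally many row and
column variables.

\begin{proposition}\label{prop.wick}
{\rm(a)} Let $P$ have a presentation of size $a\times b$. Assume that $a=b$, or
that $a<b$ and every column form has constant term $1$. Then a directed system of
size $a\times b$ computes $\langle P\rangle_D$ on all string diagrams.

{\rm(b)} If $a=b$ and the presentation involves $x,x'$ only through $\xi=x'-x$,
then on chord diagrams the transpose of $M(D)$ is standard.

{\rm(c)} Every directed system of size $a\times a$ computes $\langle P\rangle_D$
for a balanced $P$, in which $x$ has $2a$ components and the coefficients lie in
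the ring generated by the entries of the system.
\end{proposition}

\begin{proof}
Use a separate copy of the auxiliary pairs for each chord. Then
$\langle P\rangle_D$ is $E$ of a product of $an$ row forms and $bn$ column forms.
If $a=b$, the constant terms contribute nothing; otherwise we use
\eqref{eq.rect}. In both cases we get the permanent of the matrix of pairings,
and this matrix has the form \eqref{eq.directed}. This proves (a), and (b)
follows from \eqref{eq.xi}.

For (c), take variables $x^{k,\epsilon}$ with $1\le k\le a$ and
$\epsilon\in\{l,r\}$, and put
$$
u_k=z_k+x^{k,l}+x'^{k,r},\qquad
v_j=\sum_kB_{kj}\bar z_k+\sum_{k,\epsilon}
\big((B_{\epsilon l})_{kj}\,p^{k,\epsilon}
+(B_{\epsilon r})_{kj}\,p'^{k,\epsilon}\big).
$$
Then $P=E'[\prod u_k\prod v_j]$ is balanced, and the matrix of pairings is
\eqref{eq.directed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.1}(a)]
For $\fsl_2$, Lemma \ref{lem.abelian} gives
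\begin{align*}
P&=-\l+\l\xi(p-p')-\xi^2pp'\\
&=E'\big[(\xi+z_1)(\xi+z_2)\,\big(p+(\l+1)\bar z_1-\bar z_2\big)
(-p'+\l\bar z_1)\big].
\end{align*}
By \eqref{eq.xi}, the transpose of the matrix of pairings has the stated blocks.
\end{proof}

For general $\fg$ we build a presentation from small pieces. The method is that
of Valiant's proof that the permanent is universal, \cite{Va}; see also
\cite{Cu} for the realization of signatures by matching gadgets. The additional
point here is to control both the size and the excess.

\begin{lemma}\label{lem.gadget}
{\rm(a)} Every column form has a presentation of size $1\times2$ whose column
forms have constant term $1$.

{\rm(b)} If $m$ is a product of $d\ge1$ row forms and $d$ column forms, then
$1+m$ has a presentation of size $3d\times3d$.

{\rm(c)} Let $m_1,\dots,m_S$ be products of at most $d$ forms, where $d\ge1$, all
of excess $e$, and let $c_1,\dots,c_S$ be scalars. Then $\sum c_sm_s$ has a
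presentation of excess $e$ with $O(Sd)$ factors. Each $c_s$ enters only one row
form, and does so linearly.
\end{lemma}

\begin{proof}
(a) For a linear form $v$ and a constant $\beta$,
$$
\beta+v=E'\big[((\beta-1)z_1+z_2)\,(1+v+\bar z_1)(1+\bar z_2)\big].
$$

(b) With $\zeta=z_1+z_2-z_3$ and $\eta=z_1+z_2+z_3$, we have
\begin{equation}\label{eq.four}
1+u_1u_2v_1v_2=E'\big[(u_1+\zeta)(u_2-\tfrac12\zeta)\,\eta\,
(v_1+\bar z_1)(v_2+\bar z_2)\,\bar z_3\big].
\end{equation}
Indeed, $E[\eta\bar z_3]=1$, $E[\zeta\eta\bar z_j\bar z_3]=0$ for $j=1,2$, and
$E[\zeta^2\eta\bar z_1\bar z_2\bar z_3]=-2$. Next,
$$
1+\prod_{i=1}^du_iv_i=E'\Big[\prod_{i\in\BZ/d}(1+u_iz_i\,v_i\bar z_{i+1})\Big],
$$
since the only subsets of $\BZ/d$ invariant under $i\mapsto i+1$ are the empty
set and $\BZ/d$. Apply \eqref{eq.four} to each factor.

(c) Let $\mu$ be a product of at most $|e|+2$ variables from distinct new
auxiliary pairs, which has excess $-e$ and contains a row variable. Let $\bar\mu$
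be the product of their partners. Since $E[\bar\mu\mu^k]=\delta_{k1}$,
$$
\sum_sc_sm_s=E'\Big[\bar\mu\prod_s(1+c_s\mu m_s)\Big].
$$
Absorb $c_s$ into a row variable of $\mu$, and apply (b) to each factor.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm.4}]
The polynomial of Lemma \ref{lem.abelian} is a sum of monomials of excess $0$ in
$\xi,p,p'$, with coefficients of degree at most $1$ in $t$. Apply Lemma
\ref{lem.gadget}(c), and then Proposition \ref{prop.wick}(a),(b).
\end{proof}

\subsection{Proof of Theorem \ref{thm.2}}

The polynomial of Lemma \ref{lem.general} has the form
$$
P=\sum_{i,j,k,l}\Omega_{ij,kl}\,L_{ij}L'_{kl}
-\sum_{s=1}^{\dim\fh}c_sc'_s ,
$$
where $L'=L(x',p')$, the $\Omega_{ij,kl}$ are rational, and $c_s,c_s'$ have
degree at most $1$ in $\l$. We present it in three steps. All implied constants
are absolute.

\smallskip\noindent{\bf Step 1: the entries of $L$ count paths.}
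We have $L=\sum_{k\ge0}(-x)^k(\Lambda+(gp)_-)g$. Form a digraph with sources
$\sigma_i$, sinks $\tau_j$, and one vertex for each nonzero entry of each of the
five matrices $-x,\Lambda,g,p,g$. Label each of these vertices by its entry, and
label the sources and sinks by $1$. Draw arcs
\begin{itemize}
\item from $\sigma_i$ and the entries $(\cdot,i)$ of $-x$, to the entries
$(i,\cdot)$ of $-x$, of $\Lambda$ and of the first $g$;
\item from the entry $(i,m)$ of the first $g$ to the entry $(m,j)$ of $p$,
whenever $\theta_i<\theta_j$;
\item from the entries $(\cdot,i)$ of $\Lambda$ and of $p$, to the entries
$(i,\cdot)$ of the second $g$;
\item from the entries $(\cdot,j)$ of the second $g$ to $\tau_j$.
\end{itemize}
This digraph is acyclic and has $O(\dim\fG)$ vertices. The entry $L_{ij}$ is the
sum, over the paths from $\sigma_i$ to $\tau_j$, of the product of the labels.
Take an auxiliary pair for each vertex $\nu$, write $\ell_\nu$ for its label, and
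put
$$
\Gamma=\prod_{\nu\text{ not a sink}}
\Big(1+\ell_\nu\,\bar z_\nu\sum_{\nu\to\nu'}z_{\nu'}\Big).
$$
A term of $\Gamma$ is a set of arcs with distinct tails. It contributes to
$E'[z_{\sigma_i}\bar z_{\tau_j}\Gamma]$ exactly when it is a unit flow from
$\sigma_i$ to $\tau_j$. In an acyclic digraph such a flow is a single path.
Similarly, only the empty set contributes to $E'[\Gamma]$. Hence
$$
E'[z_{\sigma_i}\bar z_{\tau_j}\Gamma]=L_{ij},\qquad E'[\Gamma]=1 .
$$
Define $\Gamma'$ from $L'$ in the same way, with new pairs $(z'_\nu,\bar z'_\nu)$.

\smallskip\noindent{\bf Step 2: joining the two ends of the chord.}
With new auxiliary pairs $(y_{kl},\bar y_{kl})$ and $(y_s,\bar y_s)$, put
$$
\Sigma=\sum_{i,j}z_{\sigma_i}\bar z_{\tau_j}
\Big(\sum_{k,l}\Omega_{ij,kl}\,y_{kl}\Big)+\sum_sc_sy_s,\qquad
\Sigma'=\sum_{k,l}z'_{\sigma_k}\bar z'_{\tau_l}\bar y_{kl}-\sum_sc'_s\bar y_s .
$$
By Step 1, $P=E'[\Sigma\,\Sigma'\,\Gamma\,\Gamma']$. The inner sum in $\Sigma$ is
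a single row form. So Lemma \ref{lem.gadget}(c) presents $\Sigma$ and $\Sigma'$
with $O(\dim\fG)$ factors, and with excess $-1$ and $1$ respectively.

\smallskip\noindent{\bf Step 3: balancing.}
Lemma \ref{lem.gadget}(b) does not yet apply to the factors of $\Gamma$ whose
label is a variable. Take an auxiliary pair $(w,\bar w)$, and pairs
$(w_d,\bar w_d)$ and $(w'_d,\bar w'_d)$ for each value $d$ taken by the $d_{ij}$.
Let a tilde denote the substitution
$$
x_{ij}\mapsto x_{ij}(1+d_{ij}\bar w),\quad
x'_{ij}\mapsto x'_{ij}(1+d_{ij}\bar w),\quad
p_{ji}\mapsto w_{d_{ij}}p_{ji},\quad
p'_{ji}\mapsto w'_{d_{ij}}p'_{ji}.
$$
Lemma \ref{lem.gadget}(b) applies to every factor of $\tilde\Gamma$ and
$\tilde\Gamma'$. Therefore
$\tilde P=E'[\Sigma\,\Sigma'\,\tilde\Gamma\,\tilde\Gamma']$ has a presentation of
excess $0$ with $O(\dim\fG)$ factors.

To undo the substitution, set $w_0=\bar w_0=w'_0=\bar w'_0=1$ and
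$$
H=\bar w\cdot1+\sum_d\bar w_d\Big(\sum_{d':\,d+d'>0}
\frac{\bar w'_{d'}}{d+d'}\Big),
$$
where $d,d'$ run over $0$ and the values of the $d_{ij}$. We claim that
\begin{equation}\label{eq.undo}
P=E'[\tilde P\,w\,H].
\end{equation}
Let $m$ be a monomial of $P$. Let $-d$ and $-d'$ be the heights of its variables
$p$ and $p'$, taken to be $0$ if the variable is absent. Then
$$
\tilde m=m\,w_d\,w'_{d'}\prod(1+d_{ij}\bar w),
$$
with one factor for each occurrence of a variable $x_{ij}$ or $x'_{ij}$ in $m$.
By Lemma \ref{lem.general}, these $d_{ij}$ add up to $d+d'$. If $d+d'>0$, then
$$
E'[\tilde mwH]=\frac m{d+d'}\,E\Big[w\prod(1+d_{ij}\bar w)\Big]=m .
$$
If $d+d'=0$, then $m=1$, and $E'[wH]=1$. This proves \eqref{eq.undo}.

The polynomial $H$ is a sum of $O(\dim\fG)$ products of two column forms. By
Lemma \ref{lem.gadget}(c) and \eqref{eq.undo}, $P$ has a presentation of excess
$0-1+2=1$ with $O(\dim\fG)=O(\dim\fg)$ factors. Lemma \ref{lem.gadget}(a) makes
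all constant terms equal to $1$; it preserves the excess and at most triples the
number of factors. Proposition \ref{prop.wick}(a) now gives a directed system of
the required size.

Finally, $\l$ enters only through the scalars $c_s,c'_s$ and $\Lambda_{ii}$. Each
occurrence of one of them is absorbed linearly into a row form of its own. So
every entry of the system has degree at most $1$ in $\l$. \qed

\section{Understanding the size of the blocks}\label{sec.size}

\subsection{Proof of Theorem \ref{thm.1}(b)}\label{sub.growth}

Index the rows of the matrix in Theorem \ref{thm.1}(a) by the endpoints of $D$,
and change the sign of the rows of right endpoints. The resulting matrix $M^+(D)$
has permanent $(-1)^nW_J(D)$. Each chord $j$ has two columns. The first has entry
$\l+2$ at $l_j$, entry $-\l$ at $r_j$, and entry $1$ strictly between them. The
second has entry $1$ strictly between $l_j$ and $r_j$. All other entries are $0$.
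So at $\l=-1$ the permanent counts the bijections from the endpoints to the $2n$
intervals $[l_j,r_j]$, $(l_j,r_j)$ that send each endpoint to an interval
containing it.

Let $n=2m$ and let the chords be $(j,n+j)$. We match the left endpoints with the
intervals of the chords $1,\dots,m$. The endpoint $i\le m$ lies in $2i-1$ of
these, of which $i-1$ have been used by earlier endpoints; this leaves $i$
choices. The other $m$ left endpoints lie in all of these intervals. We get
$m!^2$ matchings. By symmetry, there are $m!^2$ matchings of the right endpoints
with the remaining intervals. Hence
$$
W_J(D)|_{\l=-1}\ge m!^4=n^{2n}e^{-O(n)} .
$$
A permanent as in the statement has absolute value at most $(O(n))^{s(n)}$, and
the result follows. \qed

\subsection{Proof of Theorem \ref{thm.3}}

We estimate the rank of a connection matrix in two ways. Such ranks were applied
to weight systems in \cite{Sc}, and our diagrams are joins of shares in the sense
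of \cite{ZK}. Put $N=|\Delta_+|$, so that $N\ge\frac13\dim\fg$.

Write diagrams as words in which every letter occurs twice. Let $U_1$ and $V_1$
both be the one-letter word $1$. For odd $k\ge3$, let
$$
U_k=2\;1\;\;3\;2\;\;4\;3\;\cdots\;k\;(k-1),\qquad V_k=k\;1 .
$$
The intersection graph of $U_kV_k$ is the path $1,2,\dots,k$. Call its chords $1$
and $k$ {\em long}, and the others {\em short}.

Let $\mathcal S$ be the set of nondecreasing sequences $S=(k_1,\dots,k_j)$ with
$0\le j\le m$ and with terms in $\{1,3,\dots,2N-1\}$. It has $\binom{m+N}N$
elements. Using a separate alphabet for each term, put
$U(S)=U_{k_1}\cdots U_{k_j}$ and $V(S)=V_{k_j}\cdots V_{k_1}$. For
$S,T\in\mathcal S$, let
$$
D(S,T)=U(S)\;V(T)^{\mathrm{op}}\;V(S)\;U(T)^{\mathrm{op}},
$$
where op reverses a word. In the intersection graph, the chords of $S$ form
disjoint paths, and so do those of $T$. A chord of $S$ crosses a chord of $T$ if
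both are long. Otherwise it lies entirely to the left of it.

\begin{lemma}\label{lem.rank1}
The matrix $\big(W_\fg(D(S,T))\big)_{S,T\in\mathcal S}$ is nonsingular over
$\BQ(\l)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem.top}(b), the degree of an entry is at most the number of chords
of $S$ plus the number of chords of $T$. It therefore suffices to prove that
$\big(W^{\mathrm{top}}(D(S,T))\big)$ is nonsingular at one value of $\l$. Choose
$\l$ so that the $q_\alpha^2$ are distinct and nonzero.

A term of $W^{\mathrm{top}}$ covers the chords of $S$ by disjoint colored cycles
and colored directed paths. Each path begins and ends at a long chord, and may
consist of one chord. Let $F_S(y)$ be the sum of the weights of all such covers,
with an extra factor $y_\alpha$ for each path of color $\alpha$. Define $F'_T(y)$
likewise. Two covers can be joined only if they have the same number $\mu_\alpha$
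of paths of each color. They can then be joined in $\prod\mu_\alpha!^2$ ways,
each of sign $(-1)^{|\mu|}$. Hence
\begin{equation}\label{eq.pairing}
W^{\mathrm{top}}(D(S,T))=\sum_\mu(-1)^{|\mu|}\Big(\prod_\alpha\mu_\alpha!^2\Big)
\,[y^\mu]F_S\;[y^\mu]F'_T .
\end{equation}

We have $F_S=F_{k_1}\cdots F_{k_j}$ and $F_1=\sum q_\alpha y_\alpha$. Let $k\ge3$
be odd. The only cycles in a path graph have length $2$. So a cover consists
either of the whole path, in one of two directions, or of one end of the path
together with $(k-1)/2$ cycles. The two directions have the same sign because
$k-1$ is even. Thus
$$
F_k=\pm2\sum_\alpha q_\alpha^ky_\alpha
+2\Big(-\sum_\alpha q_\alpha^2\Big)^{(k-1)/2}F_1 .
$$
By the Vandermonde determinant, $F_1,F_3,\dots,F_{2N-1}$ form a basis of the
linear forms in $y$. So the $F_S$ form a basis of the polynomials of degree at
most $m$, and the same holds for the $F'_T$. The pairing \eqref{eq.pairing} is
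nondegenerate on this space.
\end{proof}

\begin{lemma}\label{lem.rank2}
For a block system of size $a\times b$ and $m\ge1$, the matrix
$\big(\Per M(D(S,T))\big)_{S,T\in\mathcal S}$ has rank at most $(2Nm)^{4a}$.
\end{lemma}

\begin{proof}
Let the {\em type} of a row be its index within its block, together with whether
its chord is long or short. There are $2a$ types. The entries of a row of $S$ in
the columns of $T$ depend only on its type and on $T$, and symmetrically.

For a term of the permanent, let $\mu\in\BZ^{2a}$ count by type the rows of $S$
that are matched to columns of $T$. Let $\nu$ count the rows of $T$ that are
matched to columns of $S$. The terms with given $\mu,\nu$ add up to a product
$G_{\mu\nu}(S)\,G'_{\mu\nu}(T)$. Explicitly, $G_{\mu\nu}(S)$ is a sum over the
sets $I$ of rows of $S$ with type count $\mu$. Its summand is the permanent, on
the columns of $S$, of the rows of $S$ outside $I$ together with rows of $T$ of
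type count $\nu$. The factor $G'$ is defined symmetrically. Each of the $4a$
coordinates of $(\mu,\nu)$ lies between $0$ and $(2N-1)m$, and the bound follows.
\end{proof}

If the system computes $W_\fg$, then $\binom{m+N}N\le(2Nm)^{4a}$ for all $m\ge1$.
Letting $m\to\infty$ gives $4a\ge N$, which proves Theorem \ref{thm.3}. \qed

\section{Understanding the extra column}\label{sec.column}

We now prove necessity in Theorem \ref{thm.4}. We construct combinations $X_m$ of
string diagrams on which a square directed system is divisible by about
$\ell^{2m/\ell}$, for a large prime $\ell$. When $\fn_\w$ is not abelian,
$W_\fg(X_m)$ is divisible only by about $\ell^{m/(\ell-1)}$ for infinitely many
$m$.

For permutations $\sigma,\tau$ of $\{1,\dots,2m\}$, take one long strand carrying
the points
$$
\mathsf a_{\sigma(1)},\dots,\mathsf a_{\sigma(2m)},\;
\mathsf b_{\tau(1)},\dots,\mathsf b_{\tau(2m)}
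$$
in this order. Follow it by $2m$ short strands, the $s$th of which carries two
points $\mathsf b'_s\prec\mathsf a'_s$. The chords are $\mathsf a_s\mathsf a'_s$
and $\mathsf b_s\mathsf b'_s$. For $I\subset\{1,\dots,2m\}$, let
$D(\sigma,\tau,I)$ be this diagram with the short strands in $I$ cut between
their two points. Put
$$
X_m=(-1)^m\sum_{\sigma,\tau,I}\sgn(\sigma)\sgn(\tau)(-1)^{|I|}D(\sigma,\tau,I),
$$
where $\sigma$ and $\tau$ run over the group generated by the transpositions
$(2s-1,2s)$, $1\le s\le m$.

\begin{lemma}\label{lem.div}
Let a directed system of size $a\times a$ have entries in a commutative ring $R$,
and let $\ell$ be a prime. The value of $\Per M$ on $X_m$ lies in $\ell^jR$ for
some $j\ge2m/\ell-2a$.
\end{lemma}

\begin{proof}
Take $P$ from Proposition \ref{prop.wick}(c). Fix $\sigma$, $\tau$ and a monomial
of $P$ for each chord. Each endpoint then carries an operator
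$x^\mu\partial^\nu$, of degree $|\mu|-|\nu|$. Since $P$ is balanced, the two ends
of a chord have opposite degrees.

Let $A$ and $A'$ be the operators at $\mathsf b'_s$ and $\mathsf a'_s$. After
summing over $I$, the $s$th short strand contributes the integer
$$
(AA'1)(0)-(A1)(0)\,(A'1)(0).
$$
This vanishes unless $A$ has negative degree. So we may assume that all the
operators at the points $\mathsf b_s$ have positive degree. Their product sends
$1$ to an integer multiple of a monomial $x^\mu$ in $2a$ variables, with
$|\mu|\ge2m$.

For any differential operator $Q$ with coefficients in $\BZ[x]$, the number
$(Qx^\mu)(0)$ is a multiple of $\prod\mu_k!$. The exponent of $\ell$ in this
product is at least $\sum_k\lfloor\mu_k/\ell\rfloor\ge2m/\ell-2a$.
\end{proof}

\begin{lemma}\label{lem.value}
There are rational numbers $\beta_\gamma\ge0$, for $\gamma\in\Delta_+$, such that
the coefficient of $t^{3m}$ in $W_\fg(X_m)|_{\l=t\w}$ is $m!\,h_m$, where
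$$
\sum_mh_mz^m=\prod_\gamma(1-\beta_\gamma z)^{-1}.
$$
If $\fn_\w$ is not abelian, some $\beta_\gamma$ is nonzero.
\end{lemma}

\begin{proof}
Put $q_\alpha=\langle\w,\alpha\rangle\ge0$ and $\phi=\phi_{t\w}$. Let each of
$Z,Z'$ be a root vector, an element of $\fh$, or $1$. Then
$\phi(ZZ')-\phi(Z)\phi(Z')$ equals $tq_\alpha$ for $(Z,Z')=(e_\alpha,f_\alpha)$,
and vanishes otherwise. So the $s$th short strand places $e_\alpha$ at
$\mathsf a_s$ and $f_\alpha$ at $\mathsf b_s$, with weight $tq_\alpha$, summed
over $\alpha$.

The sums over $\sigma$ and $\tau$ turn adjacent pairs into commutators. We have
$$
\sum_{\alpha,\alpha'}q_\alpha q_{\alpha'}\,
[e_\alpha,e_{\alpha'}]\ot[f_{\alpha'},f_\alpha]
=\sum_\gamma k_\gamma\,e_\gamma\ot f_\gamma,\qquad
k_\gamma=\sum_{\alpha+\alpha'=\gamma}q_\alpha q_{\alpha'}
\big\langle[e_\alpha,e_{\alpha'}],[f_{\alpha'},f_\alpha]\big\rangle .
$$
Each pairing in the last sum is rational, and it is positive because it is the
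square of a structure constant in a real Weyl basis. It follows that
$$
W_\fg(X_m)|_{\l=t\w}=t^{2m}\sum_{\gamma_1,\dots,\gamma_m}
k_{\gamma_1}\cdots k_{\gamma_m}\,
\phi(e_{\gamma_1}\cdots e_{\gamma_m}f_{\gamma_1}\cdots f_{\gamma_m}).
$$
There are $m!/\prod\mu_\gamma!$ sequences with multiplicities $\mu$. Lemma
\ref{lem.top}(a) now gives the formula, with $\beta_\gamma=k_\gamma q_\gamma$. If
$\fn_\w$ is not abelian, some root $\gamma$ is a sum $\alpha+\alpha'$ with
$q_\alpha,q_{\alpha'}>0$, and then $\beta_\gamma>0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm.4}]
Suppose that $\fn_\w$ is not abelian and that a square directed system exists.
The coefficients of its entries generate a finitely generated $\BQ$-algebra,
which maps onto a number field $K$ by the Nullstellensatz. The values of $W_\fg$
lie in $\BQ[t]$, so we may assume that the entries lie in $K[t]$.

Choose a prime $\ell\ge3$ and a valuation $v$ of $K$ with $v(\ell)=1$, such that
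all coefficients of the entries are integral and all nonzero $\beta_\gamma$ are
units. Modulo $\ell$, the polynomial $\prod(1-\beta_\gamma z)$ is not constant,
so its inverse is not a polynomial. Hence $v(h_m)=0$ for infinitely many $m$. For
these $m$, Lemmas \ref{lem.div} and \ref{lem.value} give
$$
\frac{2m}\ell-2a\le v(m!\,h_m)\le\frac m{\ell-1}.
$$
Since $2/\ell>1/(\ell-1)$, this is false for large $m$.
\end{proof}

\section{Proof of the corollaries}

For Corollary \ref{cor.1}, expand the permanent of the matrix $M^+(D)$ of Section
\ref{sub.growth}, and record only the chord to which each row is sent. If a chord
receives one of its own endpoints, that endpoint must use its first column. If it
receives neither, its two columns can be assigned in two ways.

For Corollary \ref{cor.2}, note that $M^+(D)$ is nonnegative when $-2<\l<0$. The
supports of its columns are the intervals $[l_j,r_j]$ and $(l_j,r_j)$. If some
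chord crosses no other, then $W_J(D)=0$ by the $1$-term relation. Otherwise all
the supports are nonempty. By Hall's theorem, it suffices to check that a set $J$
of consecutive endpoints contains at most $|J|$ of the supports.

A chord with $k\ge1$ endpoints in $J$ accounts for at most $k$ of them. A chord
$j$ with no endpoint in $J$ accounts for none, unless $J=(l_j,r_j)$, in which
case it accounts for one. In that case, a chord crossing $j$ has one endpoint in
$J$ and accounts for none. So Hall's condition holds, and the permanent is
positive.

For Corollary \ref{cor.3}, suppose that such a system exists, of size
$a\times b$. Its diagonal block has permanent $0$, the value of $W_J$ on one
chord. Let $D$ consist of more than $a+b$ parallel chords and one further chord
crossing all of them. In each term of $\Per M(D)$, some parallel chord has no row
or column matched with another chord. Summing over the matchings within the first
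such chord gives a factor $0$. Hence $\Per M(D)=0$, contrary to Corollary
\ref{cor.2}. \qed

\section{A numerical example}

Let $D$ have the chords $(1,5),(2,7),(3,6),(4,8)$, and put $u=\l+2$ and $v=-\l$.
In $M^+(D)$, the endpoints $1$ and $8$ must use the intervals $[1,5]$ and
$[4,8]$, with weight $uv$. There remain three choices for the endpoints $2$ and
$7$:
\begin{itemize}
\item the intervals $(1,5)$ and $(4,8)$, with total weight $4(u+v+1)=12$;
\item the intervals $[2,7]$ and $(4,8)$, with total weight $u(4+2v)$;
\item the intervals $(1,5)$ and $[2,7]$, with total weight $v(4+2u)$.
\end{itemize}
Therefore
$$
W_J(D)=uv(20+4uv)=4\l^4+16\l^3-4\l^2-40\l ,
$$
which is the value obtained in \cite{GL1} from a permanent of size $12$.

\end{document}
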